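\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\stab}{2\textrm{-stab}}

\begin{document}

\title[Stable Kneser hypergraphs via necklaces]{Chromatic numbers of stable
Kneser hypergraphs via necklaces with shifted labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schrijver sharpened the Kneser--Lov\'asz theorem by restricting it to stable
sets, and Alon, Frankl, and Lov\'asz extended it to $r$ pairwise disjoint sets.
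Frick showed that both can be done at once, using a constrained topological
Tverberg theorem and the classification of Tverberg partitions on the stretched
moment curve. We give a short proof of Frick's theorem, for all parameters,
directly from Dold's version of the Borsuk--Ulam theorem. We cut a necklace into
pieces and deal the beads of each piece to the thieves in cyclic order. After one
bead per cut is discarded, every thief holds a stable set. The same argument
gives Frick's bound for arbitrary set systems.
\end{abstract}

\maketitle

\section{Introduction}

If the $k$-subsets of $[n]=\{1,\dots,n\}$, $n\ge 2k$, are colored so that
disjoint sets get different colors, then at least $n-2k+2$ colors occur. This is
Kneser's conjecture, which Lov\'asz~\cite{lovasz} proved in 1978. More generally,
call a coloring of a system $\F$ of nonempty sets \emph{$r$-proper} if no $r$
pairwise disjoint sets have the same color. The least number of colors in such a
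coloring is the chromatic number $\chi(\KG^r(\F))$ of the \emph{Kneser
hypergraph} of~$\F$. When $\F$ consists of all $k$-subsets of~$[n]$ we
write~$\KG^r(k,n)$.

Three extensions of Lov\'asz's theorem concern us. A subset of $[n]$ is
\emph{stable} if no two of its elements are neighbors in the cyclic order
of~$[n]$, and the subscript ``$\stab$'' means that only stable sets are kept.
Schrijver~\cite{schrijver} proved that $\KG^2(k,n)_{\stab}$ still needs $n-2k+2$
colors. Alon, Frankl, and Lov\'asz~\cite{afl} determined $\chi(\KG^r(k,n))$ for
every~$r$. Dol'nikov~\cite{dolnikov}, for $r=2$, and
K\v{r}\'{\i}\v{z}~\cite{kriz} bounded $\chi(\KG^r(\F))$ from below for
arbitrary~$\F$ in terms of the colorability defect $\cd^r(\F)$, which is defined
in Section~\ref{sec:systems}.

Meunier~\cite{meunier} combined the first two extensions for \emph{almost stable}
sets, which avoid all pairs $\{i,i+1\}$ but may contain $\{1,n\}$. Alishahi and
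Hajiabolhassan~\cite{ah} treated stable sets when $r$ is even or
$n\not\equiv k \pmod{r-1}$. The complete result is due to Frick~\cite{frick}, and
the purpose of this note is to give it a simple proof; see
Theorem~\ref{thm:stable}.

\begin{theorem*}[Frick]
Let $r\ge 2$, $k\ge 1$, and $n\ge rk$ be integers. Then
\[
\chi(\KG^r(k,n)_{\stab})=\Big\lceil\frac{n-r(k-1)}{r-1}\Big\rceil .
\]
\end{theorem*}

The proof in~\cite{frick} is the only complete one we are aware of. It rests on
Hell's topological Tverberg theorem with constraints~\cite{hell}, on the
description by Bukh, Loh, and Nivasch~\cite{bln} of the Tverberg partitions of
points on the stretched moment curve, and on a theorem of~\cite{frick2017} that
turns such results into coloring bounds. It also quotes Schrijver's theorem and a
reduction to primes. The proof below quotes only two textbook facts, Dold's
theorem and the connectivity of joins. It needs no convex geometry, and none of
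the alternation numbers and Tucker labelings of~\cite{ah,meunier}.

The closest earlier argument is Haviv's proof~\cite{haviv} of the
Alon--Frankl--Lov\'asz and K\v{r}\'{\i}\v{z} bounds by consensus division. For a
prime $p$ and $m$ colors he cuts a necklace of $n$ beads at $(p-1)m$ points, as
in Alon's splitting theorem~\cite{alon}, gives each piece to one of $p$ thieves,
and discards the beads that were cut. A thief then holds whole intervals of
beads, which are far from stable. We change the meaning of the label of a piece:
\emph{the beads of a piece are dealt to the thieves in cyclic order, and the
label only decides where the dealing starts}. Two neighboring beads can now reach
the same thief only across a cut, where a bead is discarded anyway. So stability
costs nothing along the necklace, and one restriction on the first and last label
takes care of the pair~$\{1,n\}$. This is Lemma~\ref{lem:necklace}, the only step
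that we claim as new.

The same lemma yields Frick's stable version of the bound of K\v{r}\'{\i}\v{z};
see Theorem~\ref{thm:systems}.

\begin{theorem*}[Frick]
If $r\ge 3$ and $\F$ is a system of nonempty subsets of~$[n]$, then
\[
\chi(\KG^r(\F_{\stab}))\ge\Big\lceil\frac{\cd^r(\F)}{r-1}\Big\rceil .
\]
\end{theorem*}

Sections~\ref{sec:dold} and~\ref{sec:necklace} contain the whole proof of the
first theorem, and Section~\ref{sec:systems} proves the second. We do not treat
the further results of~\cite{frick} on $s$-stable sets for $s>2$ and on the
topological colorability defect.

\section{The chromatic number of stable Kneser graphs --- the covering argument}
\label{sec:dold}

We first isolate the topological step and illustrate it with the case $r=2$.
Everything in this section is classical in substance. The step is the covering
argument of B\'ar\'any~\cite{barany}, in the $p$-fold form that also
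underlies~\cite{afl} and~\cite{haviv}.

Let $p$ be a prime. A \emph{$\Z/p$-complex} is a finite simplicial complex with a
simplicial action of $\Z/p$ that is free on its points.

\begin{theorem}[Dold~\cite{dold}; see {\cite[Theorem~6.2.6]{matousek}}]
\label{thm:dold}
Let $d\ge1$. There is no continuous equivariant map from a $(d-1)$-connected
$\Z/p$-complex to a sphere $S^{d-1}$ with a free $\Z/p$-action.
\end{theorem}

A \emph{distribution} of $[n]$ over a $\Z/p$-complex $E$ assigns a set
$S(x)\subseteq[n]$ to every point $x\in E$, in such a way that
$\{x : i\in S(x)\}$ is open for each $i\in[n]$, and the $p$ sets $S(gx)$,
$g\in\Z/p$, are pairwise disjoint for each~$x$. We think of $S(gx)$ as the share
of thief~$g$.

\begin{lemma}
\label{lem:cover}
Let $S$ be a distribution of $[n]$ over a $((p-1)m-1)$-connected
$\Z/p$-complex~$E$, and let a system of nonempty subsets of $[n]$ be $p$-properly
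colored with $m$ colors. Then there is an $x\in E$ such that none of the sets
$S(gx)$ contains a colored set.
\end{lemma}

\begin{proof}
For $m=0$ any point will do, so let $m\ge1$. For each color $c$, the points $x$
for which $S(x)$ contains a set of color $c$ form an open subset of~$E$. Choose a
continuous function $f_c\ge0$ on $E$ that is positive exactly on this subset, and
put
\[
\Phi(x)=\Big(f_c(gx)-\frac1p\sum_{h\in\Z/p}f_c(hx)\Big)_{c\in[m],\ g\in\Z/p}.
\]
This is an equivariant map to the $(p-1)m$-dimensional space of real $m\times p$
matrices with zero row sums, on which $\Z/p$ shifts the columns. As $p$ is prime,
that action is free away from the origin. Hence $\Phi$ has a zero~$x$, for
otherwise $\Phi/\|\Phi\|$ would contradict Theorem~\ref{thm:dold}. At this point
$f_c(gx)$ does not depend on~$g$. So if one of the $p$ disjoint sets $S(gx)$
contained a set of color~$c$, all of them would, and the coloring would not be
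$p$-proper.
\end{proof}

For $p=2$ the right distribution is the one that Schrijver obtained from the
moment curve with alternating signs; compare \cite[Section~3.5]{matousek}.

\begin{theorem}[Schrijver~\cite{schrijver}]
\label{thm:schrijver}
If the stable $k$-subsets of $[n]$ have a $2$-proper coloring with $m\ge1$
colors, then $n\le m+2(k-1)$.
\end{theorem}

\begin{proof}
Suppose that $n\ge m+2k-1$. Let $E$ consist of the real polynomials of degree at
most $m-1$ whose coefficient vector has $\ell_1$-norm~$1$. This is an
$(m-1)$-sphere with the action $x\mapsto-x$, and
$S(x)=\{i\in[n] : (-1)^ix(i)>0\}$ is a distribution over it.

We claim that every $S(x)$ contains a stable $k$-set. Let $z(i)$ count the roots
of $x$ in $(0,i]$ with multiplicity. As $i$ runs from $0$ to~$n$, the integer
$i-z(i)$ starts at~$0$, rises by at most $1$ per step, and ends at $2k$ or more.
Let $i_1<\dots<i_{2k}$ be the first places where it takes the values
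$1,\dots,2k$. It rises at~$i_j$, so $x(i_j)\ne0$. The sign of $(-1)^{i_j}x(i_j)$
is $\varepsilon(-1)^{i_j-z(i_j)}=\varepsilon(-1)^j$, where $\varepsilon$ is the
sign of $x$ just to the right of~$0$. Thus $S(x)$ contains one of the stable sets
$\{i_1,i_3,\dots,i_{2k-1}\}$ and $\{i_2,i_4,\dots,i_{2k}\}$.

Now apply Lemma~\ref{lem:cover} to the sets of the first $m-1$ colors. For the
resulting~$x$, the stable $k$-sets in $S(x)$ and in $S(-x)$ all have the last
color. This gives two disjoint sets of the same color, a contradiction.
\end{proof}

\section{Lower bounds for chromatic numbers via necklaces}
\label{sec:necklace}

For odd primes we replace the roots of a polynomial by the cuts of a necklace,
and the sign $(-1)^i$ by a shift by $i$ modulo~$p$. The description of divided
necklaces as points of a join is the standard one from necklace splitting;
see~\cite{alon,matousek}. We will use that the join of an $\ell$-connected
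complex with a nonempty finite set is $(\ell+1)$-connected
\cite[Proposition~4.4.3]{matousek}.

\begin{lemma}
\label{lem:necklace}
Let $p$ be an odd prime and $n,d\ge1$. There is a distribution $S$ of $[n]$ over
a $(d-1)$-connected $\Z/p$-complex $E$ with the following property. For every
$x\in E$ there is a set $D\subseteq[n]$ with $|D|\le d$ such that the $p$ sets
$S(gx)\setminus D$ are stable and cover $[n]\setminus D$.
\end{lemma}

\begin{proof}
Consider the join of $d+1$ copies of the discrete set~$\Z/p$. Its points are the
formal convex combinations $x=\lambda_0g_0\oplus\dots\oplus\lambda_dg_d$, and
$g\in\Z/p$ acts by adding $g$ to every~$g_j$. This action is free. The $d$
\emph{cuts} $(n+1)(\lambda_0+\dots+\lambda_{j-1})$, $1\le j\le d$, divide
$(0,n+1)$ into open intervals $I_0,\dots,I_d$, where $I_j$ has length
$(n+1)\lambda_j$. If $I_j$ is nonempty, it carries the \emph{label}~$g_j$.

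Let $E$ be the invariant subcomplex in which $1-g_0\ne n-g_d$ in $\Z/p$ whenever
$\lambda_0,\lambda_d>0$. Then $E$ is the join of $d-1$ copies of $\Z/p$ with the
graph obtained from $K_{p,p}$ by deleting a perfect matching. Since $p\ge3$, any
two vertices on the same side of this graph have a common neighbor. So the graph
is connected, and $E$ is $(d-1)$-connected.

Define
\[
S(x)=\{\,i\in[n] : i \text{ lies in an interval with label } i \bmod p\,\}.
\]
The condition $i\in S(x)$ is open, because the intervals are open, their
endpoints vary continuously, and the label of a nonempty interval is locally
constant. An element $i\in I_j$ belongs to $S(gx)$ for exactly one thief, namely
$g=i-g_j$, and an element that is a cut belongs to no $S(gx)$. Hence $S$ is a
distribution.

Given $x$, choose for each cut one element of $[n]$ nearest to it, and let $D$ be
the set of chosen elements. An element outside $D$ is not a cut, so it goes to
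some thief. If $i,i+1\in[n]\setminus D$, then there is no cut in $[i,i+1]$. Both
elements lie in the same~$I_j$, and they go to the distinct thieves $i-g_j$ and
$i+1-g_j$. If $1,n\notin D$, then there is no cut in $[0,1]$ or in $[n,n+1]$. So
$1\in I_0$ and $n\in I_d$, and they go to the thieves $1-g_0$ and $n-g_d$, who
are distinct by the definition of~$E$.
\end{proof}

\begin{example}
Let $p=3$ and $n=10$, with cuts at $4.2$ and $7.4$ and labels $0,1,2$. The beads
$1,\dots,10$ go to the thieves
\[
1\ \ 2\ \ 0\ \ \underline{1}\ \mid\ 1\ \ 2\ \ \underline{0}\ \mid\ 0\ \ 1\ \ 2 .
\]
The underlined beads form $D=\{4,7\}$. Without them the shares are the stable
sets $\{3,8\}$, $\{1,5,9\}$, and $\{2,6,10\}$.
\end{example}

\begin{theorem}[Frick~\cite{frick}]
\label{thm:stable}
Let $r\ge 2$, $k\ge 1$, and $n\ge rk$ be integers. Then
\[
\chi(\KG^r(k,n)_{\stab})=\Big\lceil\frac{n-r(k-1)}{r-1}\Big\rceil .
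\]
\end{theorem}

\begin{proof}
For the lower bound we show, for all $n,k,m\ge1$, that an $r$-proper coloring of
the stable $k$-subsets of $[n]$ with $m$ colors forces
\begin{equation}
\label{eq:bound}
n\le(r-1)m+r(k-1).
\end{equation}
For $r=2$ this is Theorem~\ref{thm:schrijver}.

Let $r$ be an odd prime. Take the distribution of Lemma~\ref{lem:necklace} with
$d=(r-1)m$, and the point $x$ given by Lemma~\ref{lem:cover}. Each of the $r$
sets $S(gx)\setminus D$ is stable and contains no colored set, so it has at most
$k-1$ elements. Together with $D$ these sets cover~$[n]$, which
proves~\eqref{eq:bound}.

For $r=ab$ with $a,b\ge2$ we use the induction of Alon, Frankl, and
Lov\'asz~\cite{afl}. Put $K=(b-1)m+b(k-1)+1$, and let $Y\subseteq[n]$ be any
stable $K$-set. All $k$-subsets of $Y$ are colored, so by~\eqref{eq:bound}
for~$b$, applied to $Y\cong[K]$, there are $b$ pairwise disjoint ones of the same
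color. Give $Y$ one such color. This coloring of the stable $K$-sets is
$a$-proper, since $a$ pairwise disjoint $K$-sets of one color would contain $ab$
pairwise disjoint $k$-sets of that color. Now \eqref{eq:bound} for $a$ gives
\[
n\le(a-1)m+a(K-1)=(ab-1)m+ab(k-1).
\]

For the upper bound let $M=\lceil\frac{n-r(k-1)}{r-1}\rceil$ and use the usual
coloring $\sigma\mapsto\min\{\lceil\frac{\min\sigma}{r-1}\rceil,M\}$. The sets of
a color $c<M$ all meet one block of $r-1$ elements. The sets of color $M$ lie
among the last $n-(r-1)(M-1)\le rk-1$ elements. In neither case can $r$ of them
be pairwise disjoint.
\end{proof}

\begin{remark}
\label{rem:two}
The restriction on $g_0$ and $g_d$ is the counterpart of the deletion of the edge
$\{1,n\}$ in~\cite{frick}. The graph that it produces is the $2\times p$
chessboard complex, whose connectedness is also used by Vu\v{c}i\'c and
\v{Z}ivaljevi\'c~\cite{vz} and by Hell~\cite{hell}. Nothing else in
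Lemma~\ref{lem:necklace} requires $p\ge3$. If $E$ is taken to be the whole join,
the lemma therefore holds for $p=2$ with ``almost stable'' in place of
``stable''.
\end{remark}

\section{Arbitrary set systems and the colorability defect}
\label{sec:systems}

Let $\F$ be a system of nonempty subsets of~$[n]$. Its \emph{$r$-colorability
defect} $\cd^r(\F)$ is the least number of elements of $[n]$ left uncovered by
$r$ pairwise disjoint sets none of which contains a member of~$\F$.
Lemmas~\ref{lem:cover} and~\ref{lem:necklace} produce exactly such sets, and they
make no reference to~$k$. To reach the powers of two we need them for one more
group, and so we recall a variant of Dold's theorem.

\begin{theorem}[\"Ozaydin~\cite{ozaydin}, Volovikov~\cite{volovikov}]
\label{thm:volovikov}
Let $G=(\Z/p)^\ell$ act freely and simplicially on a finite $(d-1)$-connected
complex~$E$. Let $V$ be a real $d$-dimensional representation of $G$ in which no
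nonzero vector is fixed by all of~$G$. Then every continuous equivariant map
$E\to V$ has a zero.
\end{theorem}

Both lemmas hold with $G=(\Z/2)^2$ in place of $\Z/p$ and $4$ in place of~$p$. In
Lemma~\ref{lem:cover}, a matrix with zero row sums that is fixed by all of $G$ is
zero, so Theorem~\ref{thm:volovikov} provides the zero of~$\Phi$. In
Lemma~\ref{lem:necklace}, fix a nonzero $e\in G$ and read an integer $i$ as
$ie\in G$ wherever it was read modulo~$p$. The proof uses only that $e\ne0$
and~$|G|\ge3$.

\begin{theorem}[Frick~\cite{frick}]
\label{thm:systems}
If $r\ge 3$ and $\F$ is a system of nonempty subsets of~$[n]$, then
\[
\chi(\KG^r(\F_{\stab}))\ge\Big\lceil\frac{\cd^r(\F)}{r-1}\Big\rceil .
\]
\end{theorem}

\begin{proof}
We prove the following for all $r\ge3$ and $m\ge1$.
\begin{quote}
$(*)$\quad If a system of nonempty subsets of $[n]$ is $r$-properly colored with
$m$ colors, then there are $r$ pairwise disjoint stable sets that contain no
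colored set and cover all but at most $(r-1)m$ elements of~$[n]$.
\end{quote}
If $r$ is an odd prime or $r=4$, this is the combination of
Lemmas~\ref{lem:cover} and~\ref{lem:necklace} with $d=(r-1)m$. By
Remark~\ref{rem:two}, statement $(*)$ without the word ``stable'' holds for every
prime, including~$2$.

Every $r\ge3$ is divisible by $4$ or by an odd prime. It therefore suffices to
pass from $(*)$ for $a$ to $(*)$ for $ab$, where $b$ is prime, and we do this as
in~\cite{kriz}. Given an $ab$-proper coloring, call $Y\subseteq[n]$ \emph{rich}
if it contains $b$ pairwise disjoint sets of the same color, and give $Y$ one
such color. This coloring of the rich sets is $a$-proper. So there are pairwise
disjoint stable sets $Y_1,\dots,Y_a$, none of them rich, that cover all but at
most $(a-1)m$ elements. Inside each $Y_i$ the original coloring is $b$-proper.
Hence all but at most $(b-1)m$ elements of $Y_i$ can be split into $b$ sets that
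contain no colored set, and these sets are stable because $Y_i$ is. In total at
most $(a-1)m+a(b-1)m=(ab-1)m$ elements are left uncovered. This proves~$(*)$.

A stable set that contains no member of $\F_{\stab}$ contains no member of~$\F$.
If $\F_{\stab}\ne\emptyset$, then $(*)$ applied to an optimal coloring of
$\F_{\stab}$ gives $\cd^r(\F)\le(r-1)\chi(\KG^r(\F_{\stab}))$. If
$\F_{\stab}=\emptyset$, then $\cd^r(\F)=0$, because $[n]$ splits into three
stable sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ah}
M.~Alishahi and H.~Hajiabolhassan, \emph{On the chromatic number of general
Kneser hypergraphs}, J. Combin. Theory Ser.~B \textbf{115} (2015), 186--209.

\bibitem{alon}
N.~Alon, \emph{Splitting necklaces}, Adv. Math. \textbf{63} (1987), 247--253.

\bibitem{afl}
N.~Alon, P.~Frankl, and L.~Lov\'asz, \emph{The chromatic number of Kneser
hypergraphs}, Trans. Amer. Math. Soc. \textbf{298} (1986), 359--370.

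\bibitem{barany}
I.~B\'ar\'any, \emph{A short proof of Kneser's conjecture}, J. Combin. Theory
Ser.~A \textbf{25} (1978), 325--326.

\bibitem{bln}
B.~Bukh, P.-S.~Loh, and G.~Nivasch, \emph{Classifying unavoidable Tverberg
partitions}, arXiv:1611.01078 (2016).

\bibitem{dold}
A.~Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math.
\textbf{19} (1983), 65--69.

\bibitem{dolnikov}
V.~L.~Dol'nikov, \emph{A certain combinatorial inequality}, Siberian Math. J.
\textbf{29} (1988), 375--379.

\bibitem{frick2017}
F.~Frick, \emph{Intersection patterns of finite sets and of convex sets}, Proc.
Amer. Math. Soc. \textbf{145} (2017), 2827--2842.

\bibitem{frick}
F.~Frick, \emph{Chromatic numbers of stable Kneser hypergraphs via topological
Tverberg-type theorems}, Int. Math. Res. Not. (2020); arXiv:1710.09434.

\bibitem{haviv}
I.~Haviv, \emph{The chromatic number of Kneser hypergraphs via consensus
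division}, Proc. 15th Innovations in Theoretical Computer Science Conference
(2024), 60:1--60:17; arXiv:2311.09016.

\bibitem{hell}
S.~Hell, \emph{Tverberg's theorem with constraints}, J. Combin. Theory Ser.~A
\textbf{115} (2008), 1402--1416.

\bibitem{kriz}
I.~K\v{r}\'{\i}\v{z}, \emph{Equivariant cohomology and lower bounds for chromatic
numbers}, Trans. Amer. Math. Soc. \textbf{333} (1992), 567--577; correction,
ibid. \textbf{352} (2000), 1951--1952.

\bibitem{lovasz}
L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy},
J. Combin. Theory Ser.~A \textbf{25} (1978), 319--324.

\bibitem{matousek}
J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Universitext, Springer,
2008.

\bibitem{meunier}
F.~Meunier, \emph{The chromatic number of almost stable Kneser hypergraphs},
J. Combin. Theory Ser.~A \textbf{118} (2011), 1820--1828.

\bibitem{ozaydin}
M.~\"Ozaydin, \emph{Equivariant maps for the symmetric group}, preprint, 1987.

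\bibitem{schrijver}
A.~Schrijver, \emph{Vertex-critical subgraphs of Kneser graphs}, Nieuw Arch.
Wisk. \textbf{26} (1978), 454--461.

\bibitem{volovikov}
A.~Yu.~Volovikov, \emph{On a topological generalization of the Tverberg theorem},
Math. Notes \textbf{59} (1996), 324--326.

\bibitem{vz}
A.~Vu\v{c}i\'c and R.~T.~\v{Z}ivaljevi\'c, \emph{Note on a conjecture of
Sierksma}, Discrete Comput. Geom. \textbf{9} (1993), 339--349.

\end{thebibliography}

\end{document}
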